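# Products of spherical functions of type A without Stanley's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravi and Gandini conjectured a rule for multiplying irreducible submodules in the coordinate ring of an affine spherical homogeneous space of type A. In higher rank their results assume Stanley's positivity conjecture for Jack polynomials. We prove the rule unconditionally for all symmetric varieties of type A. This settles a conjecture of Ruitenburg and two conjectures of Graham and Hunziker. We also determine the products in all other cases, except for two related series with $G=\mathrm{SL}(2n+1)$, $n\ge3$, where we prove one implication. The rule turns out to be false for $\mathrm{Spin}(9)/\mathrm{Spin}(7)$ and $\mathrm{Sp}(4)/(\mathrm{GL}(1)\times\mathrm{Sp}(2))$, and we find its exact correction there.

## 1. Introduction

Let $G$ be a connected semisimple complex group and $K$ a connected reductive spherical subgroup. For $X=G/K$ we have
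$$\mathbb C[X]=\bigoplus_{\lambda\in\Lambda_X^+}E(\lambda),\qquad E(\lambda)\simeq V(\lambda).$$
The problem is to decide when $E(\nu)$ lies in the span $E(\lambda)E(\mu)$ of products. The differences $\lambda+\mu-\nu$ for which this happens generate a free monoid. Its basis $\Delta_X^{\mathrm n}$ is the base of a root system.

Bravi and Gandini [BG] attach to $X$ a reductive group $G_X$, with irreducible modules $V_X(\lambda)$. Its simple roots are the elements of $\Delta_X^{\mathrm n}$, some of them halved. For $G$ simple and a root system of type A, they conjecture the rule
$$E(\nu)\subset E(\lambda)E(\mu)\iff V_X(\nu)\subset V_X(\lambda)\otimes V_X(\mu)\ \text{ and }\ \lambda+\mu-\nu\in\mathbb N\Delta_X^{\mathrm n}.\tag{R}$$
We use their list of cases, Sym.A1–A5 and Sph.A6–A16, and their tables of weights and spherical roots. Statement numbers refer to the arXiv version of [BG].

### Previous results

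Rule (R) is known for the group $\mathrm{SL}(n)$, viewed as a symmetric variety, and for spheres [Ru, GH, BG]. For $\mathrm{SL}(n)/\mathrm{SO}(n)$ and $\mathrm{SL}(2n)/\mathrm{Sp}(2n)$ with $n\geq3$, and for $E_6/F_4$, it amounts to a conjecture of Ruitenburg [Ru]. In these cases it was derived in [GH, BG] from Stanley's conjecture [St, Conjecture 8.3]. To my knowledge that conjecture is still open; see [Mi] for recent work. Special triples are covered by the Pieri rule [St] and by [Na].

The main theorem of [BG] excludes $F_4/\mathrm{Spin}(9)$. For the other spaces it asserts (R) when the root system is a sum of rank one systems, and asserts that Stanley's conjecture implies (R) in general.

### New results

**Theorem A.** *Rule (R) holds for every symmetric variety with restricted root system of type A.*

Write $P_\lambda P_\mu=\sum_\nu f^\nu_{\lambda\mu}(\alpha)P_\nu$ for the monic Jack functions, and let $c^\nu_{\lambda\mu}$ be the Littlewood–Richardson coefficient.

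**Corollary B.**

1. *Let $\alpha=2$ or $\alpha=1/2$. Then $f^\nu_{\lambda\mu}(\alpha)>0$ if $c^\nu_{\lambda\mu}>0$, and $f^\nu_{\lambda\mu}(\alpha)=0$ otherwise. The same holds for $\alpha=1/4$ and partitions with at most three parts.*
2. *Conjectures A and B of [GH] hold. That is, let $\mathbb C[\mathfrak p^+]=\bigoplus S_\lambda$ be Schmid's decomposition for an irreducible Hermitian symmetric space, indexed by partitions. Then*
$$S_\nu\subset S_\lambda S_\mu\iff c^\nu_{\lambda\mu}>0\iff S_\nu\text{ embeds in }S_\lambda\otimes S_\mu .$$

**Theorem C.** *Let $X$ be one of the spaces Sph.A6–A16.*

1. *Rule (R) holds for Sph.A6, A7, A11, A12, A14, A15 and A16, for Sph.A10 with $n\ge3$, and for Sph.A8 and A9 with $n=2$. This includes $F_4/\mathrm{Spin}(9)$ and $\mathrm{SL}(5)/\mathrm{Sp}(4)$.*
2. *Rule (R) fails for $\mathrm{Spin}(9)/\mathrm{Spin}(7)$ (Sph.A13) and for $\mathrm{Sp}(4)/(\mathrm{GL}(1)\times\mathrm{Sp}(2))$ (Sph.A10, $n=2$). Let $\varpi$ be the highest weight of the vector representation $\mathbb C^9$, respectively $\mathbb C^5$. The failures are exactly the triples*
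$$(a_1\varpi,a_2\varpi,a_3\varpi),\qquad |a_1-a_2|\le a_3\le a_1+a_2,\qquad a_1+a_2+a_3\text{ odd}.$$
*These are predicted by (R) but do not occur.*
3. *For $\mathrm{SL}(2n+1)/\mathrm{Sp}(2n)$ and $\mathrm{SL}(2n+1)/(\mathrm{GL}(1)\times \mathrm{Sp}(2n))$ (Sph.A8 and A9), the implication $\Rightarrow$ of (R) holds for all $n$.*

I do not prove the converse in part 3 for $n\ge3$. It is the only part of the conjecture left undecided.

Part 2 contradicts [BG, Theorem 1.2(i)], and the smallest counterexample is easy to check. In both spaces $\varpi$ is a spherical root, and $V_X(\varpi)$ is the adjoint module of an $\mathrm{SL}(2)$ factor. So (R) predicts $E(\varpi)\subset E(\varpi)^2$. But the vector representation of $\mathrm{SO}(9)$ or $\mathrm{SO}(5)$ does not occur in its own tensor square.

The error lies in the implication $\Leftarrow$ of [BG, Theorem 5.9]. Their treatment of Sph.A6–A11, A13 and A14 depends on it, so we treat these cases afresh. The implication $\Rightarrow$ of that theorem is correct, since it only uses passage to an overgroup and restriction of functions. We do use that implication.

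The main step towards Theorem A holds in every type.

**Theorem D.** *Let $X=G/G^\theta$ be any symmetric variety, with $G$ simply connected and with $T\subset B$ chosen as in Section 2. For arbitrary dominant weights,*
$$V(\nu)\subset V(\lambda)\otimes V(\mu)\ \Longrightarrow\ E(\nu-\theta\nu)\subset E(\lambda-\theta\lambda)\,E(\mu-\theta\mu).$$
*In particular, for $\lambda,\mu,\nu\in\Lambda_X^+$ the hypothesis gives $E(2\nu)\subset E(2\lambda)E(2\mu)$.*

## 2. Positive operators and the classical symmetric varieties

We use the following standard criterion [BG, Proposition 2.2]. Let $v_\lambda\in V(\lambda)$ and $v_\mu\in V(\mu)$ be nonzero $K$-fixed vectors. Then
$$E(\nu)\subset E(\lambda)E(\mu)\iff\text{some $G$-map }V(\lambda)\otimes V(\mu)\to V(\nu)\text{ is nonzero on }v_\lambda\otimes v_\mu .\tag{1}$$

Let $K=G^\theta$. Choose a maximal torus $T$ containing a maximal $\theta$-split torus $A$. Choose $B\supset T$ so that every positive root $\alpha$ satisfies $\theta\alpha=\alpha$ or $\theta\alpha<0$. Then $\mathfrak g=\mathfrak k+\mathfrak b$.

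Choose a $\theta$-stable compact form $G_c$ in which $T\cap G_c$ is a maximal torus, and put $K_c=K\cap G_c$. Give each $V(\lambda)$ a $G_c$-invariant Hermitian inner product.

**Proof of Theorem D.** Let $G$ act on $\operatorname{End}V(\lambda)$ by
$$g\cdot M=gM\theta(g)^{-1}.$$
The inner product $\operatorname{tr}(MN^\dagger)$ is $G_c$-invariant. Hence the orthogonal projection onto any submodule is $G$-equivariant.

Let $\Pi_\lambda$ be the orthogonal projector of $V(\lambda)$ onto the sum of the weight spaces whose weights agree with $\lambda$ on $A$. We claim that $\Pi_\lambda$ is a highest weight vector of weight $\lambda-\theta\lambda$. An element $x\in\mathfrak g$ sends it to $x\Pi_\lambda-\Pi_\lambda\theta(x)$. There are three cases to check.

- Let $x$ be a root vector for a positive root $\alpha\neq\theta\alpha$. Then $x$ raises $A$-weights and $\theta(x)$ lowers them. Since $\lambda|_A$ is the highest $A$-weight, both terms vanish.
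- Let $x\in\mathfrak t^\theta$, or let $x$ be a root vector for a root $\alpha=\theta\alpha$. Then $\theta(x)=x$ and $x$ commutes with $A$, so the terms cancel.
- Let $x\in\mathfrak a$. Then the result is $2\lambda(x)\Pi_\lambda$.

So $\Pi_\lambda$ generates a submodule $W_\lambda\simeq V(\lambda-\theta\lambda)$. As in the proof of the Cartan–Helgason theorem, we average to obtain a $K$-fixed vector:
$$Q_\lambda=\int_{K_c}k\Pi_\lambda k^{-1}\,dk\in W_\lambda^K .$$
The operator $Q_\lambda$ is positive semidefinite. Its kernel is orthogonal to all $K_c$-translates of the highest weight vector of $V(\lambda)$. These translates span $V(\lambda)$ because $\mathfrak g=\mathfrak k+\mathfrak b$. Hence $Q_\lambda$ is positive definite.

Let $s:V(\lambda)\otimes V(\mu)\to V(\nu)$ be a surjective $G$-map. Its adjoint $s^\dagger$ is an injective $G$-map. Consider the $G$-map
$$W_\lambda\otimes W_\mu\to W_\nu,\qquad M\otimes N\mapsto \operatorname{pr}_{W_\nu}\big(s(M\otimes N)s^\dagger\big).$$
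The operator $s(Q_\lambda\otimes Q_\mu)s^\dagger$ is positive definite, so its inner product with $\Pi_\nu\in W_\nu$ is positive. Thus the map is nonzero on $Q_\lambda\otimes Q_\mu$, and (1) applies. ∎

We now recall the link with Jack polynomials [BG, §3 and Proposition 2.1]. Take $\alpha=2$ for $\mathrm{SL}(n)/\mathrm{SO}(n)$, $\alpha=1/2$ for $\mathrm{SL}(2n)/\mathrm{Sp}(2n)$, and $\alpha=1/4$, $n=3$ for $E_6/F_4$. The spherical functions are $P_\lambda(x_1,\dots,x_n)/P_\lambda(1^n)$, restricted to $x_1\cdots x_n=1$. Write $E_\lambda$ for the corresponding summand of $\mathbb C[X]$.

For partitions with at most $n$ parts and $|\nu|=|\lambda|+|\mu|$,
$$f^\nu_{\lambda\mu}(\alpha)\ge0,\qquad\text{and}\qquad f^\nu_{\lambda\mu}(\alpha)>0\iff E_\nu\subset E_\lambda E_\mu .\tag{2}$$
The first inequality holds because a product of positive definite functions on $G_c$ is positive definite. Rule (R) says that the inclusion in (2) is equivalent to $c^\nu_{\lambda\mu}>0$.

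**Theorem A for $\mathrm{SL}(n)/\mathrm{SO}(n)$.** Here $\theta=-1$ on weights and $E_\lambda=E(2\lambda)$. If $c^\nu_{\lambda\mu}>0$, Theorem D gives $E_\nu\subset E_\lambda E_\mu$. Conversely, this inclusion implies $c^{2\nu}_{2\lambda,2\mu}>0$. The saturation theorem [KT] then gives $c^\nu_{\lambda\mu}>0$.

**Theorem A for $\mathrm{SL}(2n)/\mathrm{Sp}(2n)$.** Since $n$ was arbitrary above, $f^\nu_{\lambda\mu}(2)\neq0$ is equivalent to $c^\nu_{\lambda\mu}\neq0$ for all partitions. By Jack duality [St, Theorem 3.3], a ring automorphism sends each $P^{(1/2)}_\lambda$ to a nonzero multiple of $P^{(2)}_{\lambda'}$, where $\lambda'$ is the conjugate partition. Therefore
$$f^\nu_{\lambda\mu}(1/2)\ne0\iff f^{\nu'}_{\lambda'\mu'}(2)\ne0\iff c^{\nu'}_{\lambda'\mu'}\neq0\iff c^\nu_{\lambda\mu}\ne0 .$$
Now apply (2).

The only case of Theorem A still to be proved is $E_6/F_4$. It is treated in Section 4.

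## 3. Generating functions

Let $I:\mathbb C[X]\to\mathbb C$ be the invariant functional with $I(1)=1$, and set
$$\Gamma_X=\{(\lambda_1,\lambda_2,\lambda_3): I(E(\lambda_1)E(\lambda_2)E(\lambda_3))\ne0\}.$$
The form $I(fg)$ pairs $E(\nu)$ perfectly with $E(\nu^*)$ and trivially with the other summands. So $E(\nu)\subset E(\lambda)E(\mu)$ if and only if $(\lambda,\mu,\nu^*)\in\Gamma_X$. We compute $\Gamma_X$ by generating functions, in the spirit of the Schwinger–Bargmann treatment of coupling coefficients [Ba].

Suppose that $\Lambda_X^+$ is free on $\varpi_1,\varpi_2,\dots$, and let $f_j\in E(\varpi_j)$ be highest weight vectors. A *frame* is a tuple $(\kappa_j\,g f_j)_j$ with $g\in G$ and $\kappa_j\in\mathbb C^*$. For three frames $(f_{ij})_j$, $i=1,2,3$, form the power series
$$F=I\Big(\exp\sum_{i,j}t_{ij}f_{ij}\Big).$$
Identify a triple of weights $\lambda_i=\sum_jm_{ij}\varpi_j$ with the monomial $\prod t_{ij}^{m_{ij}}$. The translates of $\prod_jf_j^{m_{ij}}$ span $E(\lambda_i)$. Hence a monomial lies in $\Gamma_X$ exactly when it occurs in $F$ for some three frames. This gives the following lemma at once.

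**Lemma 1.** *Suppose that for all frames $F$ equals $\Psi(R_1,\dots,R_k)$, up to a positive factor in each coefficient. Here $\Psi$ is a power series all of whose coefficients are positive, and the $R_l$ are polynomials in $t$ without constant term, depending on the frames. Let $M$ be a monoid of monomials.*

*(a) If all monomials of the $R_l$ lie in $M$ for all frames, then $\Gamma_X\subset M$.*

*(b) If for some frames the $R_l$ have nonnegative coefficients and every generator of $M$ occurs in one of them, then $M\subset\Gamma_X$.*

**Notation.** We write $A_i,B_i,C_i,D_i$ for $t_{i1},\dots,t_{i4}$, and $a,b,c,d\in\mathbb N^3$ for their exponent vectors. Put $|a|=a_1+a_2+a_3$. Call $a\in\mathbb N^3$ a *triangle* if $|a|$ is even and $2a_i\le|a|$ for all $i$. This is the condition for $\bigotimes_i\operatorname{Sym}^{a_i}\mathbb C^2$ to contain an $\mathrm{SL}(2)$-invariant. Fix distinct real numbers $\tau_1,\tau_2,\tau_3$ and put $\tau_{ij}=\tau_i-\tau_j$.

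By Hall's marriage theorem,
$$A^aB^b\text{ is a product of monomials }A_iB_j\ (i\ne j)\iff |a|=|b|\text{ and }a_i+b_i\le|b|\text{ for all }i.\tag{3}$$

Let $M_{\mathrm{SL}(3)}$ be the set of monomials $A^aB^b$ for which $\bigotimes_iV(a_i\omega_1+b_i\omega_2)$ contains an $\mathrm{SL}(3)$-invariant. By the first fundamental theorem of invariant theory, it is the monoid generated by
$$A_iB_j\ (i\ne j),\qquad A_1A_2A_3,\qquad B_1B_2B_3 .$$
The product of the last two generators is a product of generators of the first kind. So when $|a|-|b|=3\delta$ with $\delta\in\mathbb N$, (3) gives
$$A^aB^b\in M_{\mathrm{SL}(3)}\iff a_i\ge\delta\ \text{ and }\ a_i+b_i\le|b|+\delta\ \text{ for all }i.\tag{4}$$

## 4. Cubic Jordan algebras

Let $J$ be the complexified Jordan algebra of Hermitian $3\times3$ matrices over the quaternions ($\ell=4$) or the octonions ($\ell=8$); see [FK]. It has dimension $3+3\ell$, unit $\mathbf 1$, trace form $(x,y)$ and adjoint $x^\#=\nabla\det x$. The hypersurface $X=\{\det x=1\}$ is $\mathrm{SL}(6)/\mathrm{Sp}(6)$, respectively $E_6/F_4$.

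**Lemma 2.** *For $Y,H\in J$ put $p=(Y,H)$, $q=(Y^\#,H^\#)$, $r=\det Y$ and $s=\det H$. Then*
$$I\big(\exp((Y,x)+(H,x^\#))\big)=\sum_{i,j,k,l\ge0}\psi_{ijkl}\,p^iq^jr^ks^l,\qquad\text{with all }\psi_{ijkl}>0 .$$

*Proof.* We use Cayley's Ω-process. The $G$-invariants on $J$ are the polynomials in $\det$. So $I$ vanishes on forms of degree not divisible by 3. On forms $f$ of degree $3N$, uniqueness of the invariant functional gives
$$I(f)=\frac{f(\partial)\det^N}{\det(\partial)^N\det^N}.$$
The denominator is positive, being the squared Fischer norm of a real polynomial.

Let $m+2m'=3N$. Then $I((Y,x)^m(H,x^\#)^{m'})$ is a positive multiple of $(L^{m'}\det^N)(Y)$, where $L=(H,\partial^\#)$. By invariance, homogeneity and density, it suffices to treat $H=\mathbf 1$. In that case $s=1$, and $p,q,r$ are the elementary symmetric functions $e_1,e_2,e_3$ of the eigenvalues of $Y$. Moreover $L=\frac12(D^2-\Delta)$, where $D$ is the derivative along $\mathbf 1$ and $\Delta$ is the Laplacian.

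We have
$$\nabla e_1=\mathbf 1,\quad\nabla e_2=e_1\mathbf 1-Y,\quad\nabla e_3=Y^\#,\qquad De_1=3,\quad De_2=2e_1,\quad De_3=e_2 .$$
Thus $\Delta e_2=3-\dim J=-3\ell$. The linear form $\Delta e_3$ is $K$-invariant and satisfies $D\Delta e_3=\Delta e_2$, so $\Delta e_3=-\ell e_1$.

Write $\partial_i=\partial/\partial e_i$. By the chain rule, $L$ acts on $\mathbb C[e_1,e_2,e_3]$ as
$$\begin{aligned}L={}&(1+\tfrac\ell2)e_1\partial_3+2e_2\partial_1\partial_3+(3+\tfrac{3\ell}2)\partial_2\\&+3\partial_1^2+4e_1\partial_1\partial_2+(e_1^2+e_2)\partial_2^2+(e_1e_2+3e_3)\partial_2\partial_3+e_1e_3\partial_3^2 .\end{aligned}$$
All coefficients are positive, so no cancellation occurs in $L^{m'}e_3^N$. Each term of $L$, applied to $e_1^ie_2^je_3^k$, changes $i+2j$ by $+1$ or $-2$. Hence every monomial of $L^{m'}e_3^N$ satisfies
$$i+2j+3k=m,\qquad i+2j+3l=m'\quad\text{for some }l\ge0 .$$

Conversely, given such $i,j,k,l$, we have $N=i+2j+k+2l$. Apply to $e_3^N$ the first term of $L$ exactly $i+j+l$ times, then the second term $j+l$ times, then the third term $l$ times. These $m'$ steps produce a positive multiple of $e_1^ie_2^je_3^k$. ∎

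**Theorem A for $E_6/F_4$.** We must show that $\Gamma_X=M_{\mathrm{SL}(3)}$. The highest weight vectors are $x_{11}$ and $(x^\#)_{33}$. So every frame has the form $((y,x),(\eta,x^\#))$ with $y^\#=\eta^\#=0$ and $(y,\eta)=0$.

Apply Lemma 2 with $Y=\sum A_iy_i$ and $H=\sum B_i\eta_i$. The only monomials that can occur in $p,q,r,s$ are, respectively,
$$A_iB_j\ (i\neq j),\qquad A_iA_jB_kB_l\ (i\ne j,\ k\ne l),\qquad A_1A_2A_3,\qquad B_1B_2B_3 .$$
All lie in $M_{\mathrm{SL}(3)}$, so Lemma 1(a) applies.

Now take $y_i=u_iu_i^T$ and $\eta_i=v_iv_i^T$, for three generic orthonormal pairs $u_i,v_i\in\mathbb R^3$. These give frames, since they are $\mathrm{SO}(3)$-translates of the standard pair. The coefficients of the monomials above are
$$(u_i\cdot v_j)^2,\qquad((u_i\times u_j)\cdot(v_k\times v_l))^2,\qquad\det(u_1,u_2,u_3)^2,\qquad\det(v_1,v_2,v_3)^2 .$$
So Lemma 1(b) applies too. This completes the proof of Theorem A. ∎

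**Proof of Corollary B.** Part 1 follows from Theorem A and (2).

The first equivalence of part 2 reduces to tube type by [GH, §4]. In tube type, the hypersurface $\det=1$ in $\mathfrak p^+$ is a symmetric variety of type A (a point in rank one). Restriction to it is injective on forms of a fixed degree and maps $S_\lambda$ onto $E_\lambda$. So Theorem A gives the first equivalence.

For classical types the second equivalence is proved in [GH]. For the two exceptional types, of ranks 2 and 3, it remains to show that an embedding $S_\nu\hookrightarrow S_\lambda\otimes S_\mu$ forces $c^\nu_{\lambda\mu}>0$.

The dual $S_\mu^*$ has highest weight $\sum\mu_i\gamma_i$. Here the $\gamma_i$ are Harish-Chandra's strongly orthogonal roots. They are all conjugate to the highest root $\gamma_1$ under the Weyl group of the isotropy group. Hence every weight of $S_\mu^*$ takes a value at most $2\mu_1$ on each coroot $\gamma_i^\vee$.

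An embedding makes $\sum(\nu_i-\lambda_i)\gamma_i$ a weight of $S_\mu^*$. Therefore $|\nu|=|\lambda|+|\mu|$ and $\nu_i\le\lambda_i+\mu_1$, and likewise $\nu_i\le\mu_i+\lambda_1$. In rank 2 these are all of Horn's inequalities.

In rank 3, $S_\kappa$ is defined for every weakly decreasing integer triple, and $S_\nu^*=S_\kappa$ for $\kappa=(-\nu_3,-\nu_2,-\nu_1)$. The hypothesis is symmetric in $\lambda,\mu,\kappa$, and we have shown that $\lambda_i+\mu_1+\kappa_{4-i}\ge0$. Any three positive integers with sum 5 include a 1. So $\lambda_i+\mu_j+\kappa_k\ge0$ whenever $i+j+k=5$. Dualizing gives $\lambda_i+\mu_j+\kappa_k\le0$ whenever $i+j+k=7$. These are Horn's twelve inequalities for $\mathrm{GL}(3)$.

In both ranks Horn's inequalities imply $c^\nu_{\lambda\mu}>0$; see [Fu]. ∎

## 5. Sums of rank one systems

### 5.1. Cases covered by known results

Sph.A12 and A16 are [BG, Proposition 5.8], which does not use Theorem 5.9 of that paper.

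Sph.A7, A11 and A15 are the complexifications of $\mathbb{CP}^{n-1}$ and $\mathbb{HP}^{n-1}$ with $n\geq 3$, and of $\mathbb{OP}^2$. Here (R) reads $|a_1-a_2|\le a_3\le a_1+a_2$. The spherical functions are Jacobi polynomials with parameters $(\alpha,\beta)=(n-2,0)$, $(2n-3,1)$ and $(7,3)$. For $\alpha>\beta\ge0$, all linearization coefficients in this range of degrees are strictly positive ([Ka, Theorem 2.1], sharpening [Ga]). Those outside the range vanish by orthogonality. So (R) holds.

For Sph.A6, rule (R) says that $|a|=|b|$ and $a+b$ is a triangle, which is condition (3). This is a theorem of Rudin [Rd, §12.4], and Lemma 1 gives a quick proof. The space $X$ is the quadric $\phi(v)=1$ in $\mathbb C^n\oplus(\mathbb C^n)^*$. Frames are $(\phi(x),\xi(v))$ with $\xi(x)=0$. By Gaussian integration, $F$ is $\exp\sum_{i\ne j}\xi_j(x_i)A_iB_j$ up to positive factors. Since $n\ge3$, we can arrange $\xi_j(x_i)=1$ for all $i\neq j$.

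### 5.2. A Gaussian integral

Let $S=\mathbb C^N$ carry a nondegenerate symmetric form. Let $\gamma$ be a linear map from a quadratic space to traceless symmetric operators on $S$, with $\gamma(z)^2=(z,z)$. Since $(1-\gamma(Z))^{-1}=(1+\gamma(Z))/(1-(Z,Z))$, the standard Gaussian expectation satisfies
$$\mathbb E\exp\big((Y,v)+\tfrac12(v,\gamma(Z)v)\big)=(1-R_1)^{-N/4}\exp\frac{R_2}{2(1-R_1)},\tag{5}$$
where
$$R_1=(Z,Z),\qquad R_2=(Y,Y)+(Y,\gamma(Z)Y).$$
All Taylor coefficients of the right side of (5) in $R_1,R_2$ are positive. On forms of a fixed degree, $\mathbb E$ is a positive multiple of the invariant integral over the unit sphere. So Lemma 1 applies to the following three spaces.

**(i)** Let $G=\mathrm{Sp}(4)\times\mathrm{SL}(2)$ act on the unit quadric $X'$ in $S'=\mathbb C^4\otimes\mathbb C^2$; see [BG, Remark 5.11]. The form on $S'$ is the product of the two symplectic forms, both written $\langle\,,\rangle$. Here $\mathbb C^5$ is the space of traceless self-adjoint operators on $\mathbb C^4$, with $(z,z')=\frac14\operatorname{tr}zz'$ and $\gamma(z)=z\otimes1$. Frames are
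$$\big(\tfrac12(v,\gamma(z)v),\ (y,v)\big),$$
where $y\ne0$ is a decomposable tensor, $z\neq0$ and $\gamma(z)y=0$.

**(ii)** $\mathrm{Spin}(9)/\mathrm{Spin}(7)$ is the unit quadric in the spin module $S=\mathbb C^{16}$, with $\gamma$ Clifford multiplication. Frames are as in (i), with $y$ a pure spinor.

**(iii)** A unit vector $h\in\mathbb C^9$ splits $S$ into the eigenspaces $S^\pm$ of $\gamma(h)$. The product of their unit quadrics is $\mathrm{Spin}(8)/G_2$. Frames are
$$\big(\tfrac12(v,\gamma(z)v),\ (y^+,v),\ (y^-,v)\big),$$
where the nonzero spinors $y^\pm\in S^\pm$ are killed by an isotropic 3-space of $h^\perp$ containing $z\ne0$. Products of these functions are bihomogeneous, so (5) again computes $F$ up to positive factors.

In (i) and (ii) put $Z=\sum A_iz_i$ and $Y=\sum B_iy_i$. In each frame $(z,z)$, $(y,y)$, $\gamma(z)y$ and $(y,\gamma(\cdot)y)$ all vanish. So only the following monomials can occur in $R_1,R_2$, where $i,j,k$ are distinct:
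$$A_iA_j,\qquad B_iB_j,\qquad A_kB_iB_j.\tag{6}$$

In (iii) put $Y=\sum(B_iy_i^++C_iy_i^-)$. The spaces $S^\pm$ are orthogonal, and $\gamma(h^\perp)$ interchanges them. Also $(y^+,\gamma(h^\perp)y^-)=0$ in each frame, because $\omega_3+\omega_4$ is not a weight of $\mathbb C^8$. So the possible monomials are
$$A_iA_j,\qquad B_iB_j,\qquad C_iC_j,\qquad A_kB_iC_j.\tag{7}$$

**Proposition 3.** *In cases (i) and (ii), $\Gamma$ is the monoid generated by (6). In case (iii), it is the monoid generated by (7).*

*Proof.* By Lemma 1 it suffices to find frames for which all these monomials have positive coefficients.

(i) Choose rational normal curves $x(t)\in\mathbb C^4$ and $e(t)\in\mathbb C^2$ with $\langle x(s),x(t)\rangle=(s-t)^3$ and $\langle e(s),e(t)\rangle=s-t$. Put
$$x_i=x(\tau_i),\quad x_i'=x'(\tau_i),\quad y_i=x_i\otimes e(\tau_i),\quad z_i=\langle x_i',\cdot\rangle x_i-\langle x_i,\cdot\rangle x_i' .$$
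Then $z_ix_i=0$, so these data define frames. Directly,
$$\langle x(s),z_kx(t)\rangle=3(s-\tau_k)^2(t-\tau_k)^2(s-t).$$
Applying $\partial_s-\partial_t$ at $s=t=\tau_i$ gives $\operatorname{tr}z_iz_k=6\tau_{ik}^4$. Hence
$$(z_i,z_j)=\tfrac32\tau_{ij}^4,\qquad(y_i,y_j)=\tau_{ij}^4,\qquad(y_i,\gamma(z_k)y_j)=3\tau_{ij}^2\tau_{ik}^2\tau_{jk}^2 .$$
All of these are positive.

(ii) Write $\mathbb C^9=\mathbb C^5\oplus\mathbb C^4$. Under $\mathrm{Spin}(5)\times\mathrm{Spin}(4)$ the module $S$ splits orthogonally as $S'\oplus S''$. Clifford multiplication by $\mathbb C^5$ acts on $S'$ as in (i), and multiplication by $\mathbb C^4$ interchanges $S'$ and $S''$. Decomposable tensors in $S'$ are conjugate to weight vectors of $S$, so they are pure. Thus the same $y_i,z_i$ work.

(iii) Take $h\in\mathbb C^4$ and put $y_i^\pm=(1\pm\gamma(h))y_i$. These are nonzero because $\gamma(h)y_i\in S''$. The annihilator of $y_i$ in $\mathbb C^9$ is an isotropic 4-space. Its intersection with $h^\perp$ has dimension at least 3, contains $z_i$, and kills $y_i^\pm$. So we have frames. Since $\gamma(h)S'\perp S'$,
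$$(y_i^\pm,y_j^\pm)=2(y_i,y_j)>0,\qquad (y_i^+,\gamma(z_k)y_j^-)=2(y_i,\gamma(z_k)y_j)>0 .\qquad∎$$

**Lemma 4.**

*(a) $A^aB^b$ is a product of monomials (6) if and only if $b$ and $2a+b$ are triangles and, when $b=0$, $|a|$ is even.*

*(b) $A^aB^bC^c$ is a product of monomials (7) if and only if $a+b$, $a+c$ and $b+c$ are triangles.*

*Proof.* Necessity is checked on the generators. For sufficiency, note that the triangles are exactly the sums of copies of $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$.

(a) Write $B^b=\prod_k(B_iB_j)^{\beta_k}$, where $\{i,j,k\}=\{1,2,3\}$. The condition on $2a+b$ says that $a_k-a_i-a_j\le\beta_k$. We must lower each $a_k$ by at most $\beta_k$ so as to obtain a triangle.

If some $a_k>a_i+a_j$, lower it to $a_i+a_j$. If $a$ is already a triangle, do nothing. Otherwise $|a|$ is odd and the three triangle inequalities hold strictly. Then some $\beta_k>0$ by hypothesis, and we lower that $a_k$ by one.

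(b) Let $m$ be the matrix with rows $a,b,c$, and put $w_{ri}=2m_{ri}-\sum_jm_{rj}$. Nonnegativity of $m$ says that any two entries in a row of $w$ have sum at most 0. The hypothesis says that the same holds in each column, and that all nine entries have the same parity.

If all entries of $w$ are even and at most 0, then $a,b,c$ are triangles and we are done. Otherwise choose a permutation matrix $\pi$ whose support contains all positive entries of $w$. This is possible because they lie in distinct rows and columns. Replacing $m$ by $m-\pi$ lowers $w$ by 1 on the support of $\pi$ and raises it by 1 elsewhere. So the conditions persist provided that, in every row and column, the two entries off the support have sum at most $-2$.

Entries off the support are at most 0, so this holds in the odd case. In the even case $w$ has a positive entry. The four other entries in its row and column are off the support and at most $-2$. Every row and every column contains one of these four, so it holds again.

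Thus we can divide by a monomial $A_kB_iC_j$ and conclude by induction. ∎

### 5.3. The spaces Sph.A14, A13 and A10

**$\mathrm{Spin}(8)/G_2$.** Rule (R) says that $a+b$, $a+c$ and $b+c$ are triangles. It holds by Proposition 3 and Lemma 4(b).

**$\mathrm{Spin}(9)/\mathrm{Spin}(7)$.** For weights $a_i\omega_1+b_i\omega_4$, rule (R) says that $b$ and $2a+b$ are triangles. By Proposition 3 and Lemma 4(a), it fails exactly when this holds with $b=0$ and $|a|$ odd.

**$X_n=\mathrm{Sp}(2n)/(\mathrm{GL}(1)\times\mathrm{Sp}(2n-2))$.** Write the weights as $a_i\omega_2+b_i\omega_1$ with $b=2m$. Here $\Delta_X^{\mathrm n}=\{2\alpha_1,\omega_2\}$, and (R) says that $m$ and $2a+b$ are triangles. These conditions are necessary, by the valid implication of [BG, Theorem 5.9] applied to $\mathrm{SL}(2)/\mathrm{GL}(1)\subset X_n\simeq\mathrm{SL}(2n)/\mathrm{GL}(2n-1)$.

For the converse, let $X_n'$ be the unit quadric in $\mathbb C^{2n}\otimes\mathbb C^2$. The summands of $\mathbb C[X'_n]$ under $\mathrm{Sp}(2n)\times\mathrm{SL}(2)$ are the modules $V(a_i\omega_2+b_i\omega_1)\otimes\operatorname{Sym}^{b_i}\mathbb C^2$. The ring $\mathbb C[X_n]$ is the subring of $\mathrm{SL}(2)$-weight zero.

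Invariant trilinear forms for $\mathrm{SL}(2)$ are unique up to scale. So on three summands the form $I(fgh)$ is the tensor product of an $\mathrm{Sp}(2n)$-invariant form and an $\mathrm{SL}(2)$-invariant form. When $m$ is a triangle, a nonzero form of the second kind does not vanish on the weight zero vectors. This follows from (1) and Theorem A for $\mathrm{SL}(2)/\mathrm{SO}(2)$. Hence, for such $m$, membership in $\Gamma_{X_n}$ is equivalent to membership in $\Gamma_{X'_n}$.

For $n=2$, Proposition 3 and Lemma 4(a) now show that (R) fails exactly at the predicted triples with $b=0$ and $|a|$ odd. This completes the proof of Theorem C(2).

For $n\ge3$, frames for $X_2'$ are also frames for $X_n'$, with the same Gaussian expectations. So all predicted triples with $b\ne0$ occur. The triples with $b=0$ concern the subring of functions on the space Sph.A11, and they occur by §5.1. So (R) holds.

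## 6. The spaces $\mathrm{SL}(2n+1)/\mathrm{Sp}(2n)$

The coordinate ring of Sph.A9 is a subring of that of Sph.A8, with the same spherical roots [BG, §5.3]. So it suffices to treat $X=\mathrm{SL}(2n+1)/\mathrm{Sp}(2n)$.

The spherical roots are $\alpha_j+\alpha_{j+1}$. Thus $G_X=\mathrm S(\mathrm{GL}(n+1)\times\mathrm{GL}(n))$, acting on the odd and the even coordinates. For $\lambda=\sum m_j\omega_j$, the module $V_X(\lambda)$ has $\mathrm{SL}(n+1)$-labels $(m_{2i-1}+m_{2i})_i$ and $\mathrm{SL}(n)$-labels $(m_{2i}+m_{2i+1})_i$.

**Proof of Theorem C(3).** By [BG, §5.2],
$$\mathrm{SL}(2n)/\mathrm{Sp}(2n)\subset X\simeq\mathrm{SL}(2n+2)/\mathrm{Sp}(2n+2).$$
The module $E(\lambda)$ lies in the $\mathrm{SL}(2n+2)$-summand with the first set of labels. It restricts onto the $\mathrm{SL}(2n)$-summand with the second set.

Suppose that $E(\nu)\subset E(\lambda)E(\mu)$. The corresponding inclusions then hold on both symmetric varieties. Theorem A gives the tensor product conditions for $\mathrm{SL}(n+1)$ and $\mathrm{SL}(n)$. Finally, $\lambda+\mu-\nu\in\mathbb N\Delta_X^{\mathrm n}$ by definition, so the central characters of $G_X$ match as well. ∎

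It remains to prove the converse for $n=2$. Write $\lambda_i=a_i\omega_1+b_i\omega_2+c_i\omega_3+d_i\omega_4$. The central cocharacter $(2,-3,2,-3,2)$ of $G_X$ takes the values $2,-1,1,-2$ on $\omega_1,\dots,\omega_4$. So the triples predicted to lie in $\Gamma_X$ are those with
$$A^{a+b}B^{c+d}\in M_{\mathrm{SL}(3)},\qquad b+c\text{ a triangle},\qquad |b|-|c|=2(|a|-|d|).\tag{8}$$

**Lemma 5.** *If (8) holds, then $A^aB^bC^cD^d$ is a product of the following monomials, where $i,j,k$ are distinct:*
$$A_iD_j,\qquad B_iC_j,\qquad A_iB_jB_k,\qquad D_iC_jC_k,\qquad A_iD_iB_jC_k.\tag{9}$$

*Proof.* By the symmetry $(a,b,c,d)\mapsto(d,c,b,a)$ we may assume that $\delta=|a|-|d|\ge0$. Then $|b|=|c|+2\delta$. By (4), conditions (8) become
$$a_i+b_i\ge\delta,\qquad a_i+b_i+c_i+d_i\le|c|+|d|+\delta,\qquad h_i:=|c|+\delta-b_i-c_i\ge0.\tag{10}$$

*Reduction to $\delta=0$.* We look for integers $m_i$ with sum $\delta$ and
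$$\max(0,\delta-b_i)\le m_i\le\min(a_i,h_i).$$
Each of these intervals is nonempty by (10). The lower bounds have sum at most $\delta$, because $b_i+b_j=\delta+c_k+h_k\ge\delta$ and $|b|\ge2\delta$. The upper bounds have sum at least $\delta$, because
$$|a|\ge\delta,\qquad a_i+a_j+h_k\ge\delta+d_k,\qquad a_i+h_j+h_k=a_i+b_i+c_i\ge\delta,\qquad |h|=|c|+\delta .$$
So such $m_i$ exist. Dividing by $\prod_i(A_iB_jB_k)^{m_i}$ leaves a monomial that satisfies (10) with $\delta=0$.

*The case $\delta=0$.* By (3), $B^bC^c$ is a product of factors $B_iC_j$ with $i\neq j$. If $a_i+d_i\le|d|$ for all $i$, then (3) also factors $A^aD^d$, and we are done.

Otherwise we may assume that $e=a_1+d_1-|d|>0$. The number of factors equal to $B_2C_3$ or $B_3C_2$ is $|c|-b_1-c_1$, which is at least $e$ by (10). Also $e\le\min(a_1,d_1)$. Attach $A_1D_1$ to $e$ of these factors.

The remaining monomial in $A$ and $D$ has degree $|d|-e$ in each. It satisfies (3), because $a_1+d_1-2e=|d|-e$ and, for $j\ne1$,
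$$a_j+d_j\le2|d|-a_1-d_1=|d|-e.\qquad∎$$

We now apply Lemma 2 to $X\simeq\mathrm{SL}(6)/\mathrm{Sp}(6)$. Let $U=\mathbb C^5\oplus\mathbb C\varepsilon$. We identify $Y$ with an element of $\Lambda^2U$ and $H$ with an element of $\Lambda^2U^*$. Then
$$p=\langle Y,H\rangle,\qquad q=\langle\tfrac12Y\wedge Y,\tfrac12H\wedge H\rangle,\qquad r=\operatorname{Pf}Y,\qquad s=\operatorname{Pf}H .$$

Put $u(t)=(1,t,t^2,t^3,t^4)\in\mathbb C^5$ and $\xi(t)=(t^4,-4t^3,6t^2,-4t,1)\in(\mathbb C^5)^*$, so that $\langle u(t_1),\xi(t_2)\rangle=(t_1-t_2)^4$. Let $u_i,u_i',\xi_i,\xi_i'$ be the values and first derivatives at $\tau_i$. They define complete flags in $\mathbb C^5$:
$$\mathbb Cu_i\subset\mathbb Cu_i+\mathbb Cu_i'\subset\ker\xi_i\cap\ker\xi_i'\subset\ker\xi_i .$$
For the corresponding three $\mathrm{SL}(5)$-frames, $F$ is the series of Lemma 2 with
$$Y=\sum_i(A_i\,u_i\wedge\varepsilon+B_i\,u_i\wedge u_i'),\qquad H=\sum_i(C_i\,\xi_i\wedge\xi_i'+D_i\,\xi_i\wedge\varepsilon^*).$$

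We compute the four polynomials. First,
$$p=\sum_{i\ne j}(\tau_{ij}^4A_iD_j+4\tau_{ij}^6B_iC_j).$$
Next, let $\{j,k\}$ denote the complement of $i$. The confluent Vandermonde determinant gives
$$r=\sum_i\tau_{ij}^2\tau_{ik}^2\tau_{jk}^4\,A_iB_jB_k,\qquad s=96\sum_i\tau_{ij}^2\tau_{ik}^2\tau_{jk}^4\,D_iC_jC_k .$$

The polynomial $q$ has two kinds of monomials. The first kind is $B_iB_jC_kC_l$ with $i\neq j$ and $k\neq l$. The two pairs of indices meet, say $i=k$. The coefficient is a $4\times4$ determinant with a zero $2\times2$ block, and it equals $16\tau_{il}^6\tau_{jk}^6\ge0$.

The second kind is $A_iB_jC_kD_l$. Put $\sigma=\tau_{jk}\tau_{il}$ and $\rho=\tau_{ik}\tau_{jl}$. Using $\tau_{il}+\tau_{jk}=\tau_{ik}+\tau_{jl}$, the coefficient is
$$\det\begin{pmatrix}\tau_{il}^4&\tau_{ik}^4&-4\tau_{ik}^3\\ \tau_{jl}^4&\tau_{jk}^4&-4\tau_{jk}^3\\ 4\tau_{jl}^3&4\tau_{jk}^3&-12\tau_{jk}^2\end{pmatrix}=4\tau_{jk}^2\,(\sigma^4-4\sigma\rho^3+3\rho^4).$$
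This is nonnegative by the inequality of arithmetic and geometric means. It is positive when $l=i$ and $i,j,k$ are distinct, since then $\sigma=0$ and $\rho\ne0$.

Thus $p,q,r,s$ have nonnegative coefficients, and every monomial (9) occurs in one of them. By Lemmas 1(b) and 5, every triple satisfying (8) lies in $\Gamma_X$. This proves (R) for $\mathrm{SL}(5)/\mathrm{Sp}(4)$ and completes the proof of Theorem C. ∎

## References

- [Ba] V. Bargmann, *On the representations of the rotation group*, Rev. Modern Phys. 34 (1962).
- [BG] P. Bravi, J. Gandini, *On the multiplication of spherical functions of reductive spherical pairs of type A*, Canad. J. Math. (online 2021); arXiv:2106.04893.
- [FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.
- [Fu] W. Fulton, *Eigenvalues, invariant factors, highest weights, and Schubert calculus*, Bull. Amer. Math. Soc. 37 (2000).
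- [Ga] G. Gasper, *Linearization of the product of Jacobi polynomials I, II*, Canad. J. Math. 22 (1970).
- [GH] W. Graham, M. Hunziker, *Multiplication of polynomials on Hermitian symmetric spaces and Littlewood–Richardson coefficients*, Canad. J. Math. 61 (2009); arXiv:math/0605691.
- [Ka] S. Kahler, *Nonnegative and strictly positive linearization of Jacobi and generalized Chebyshev polynomials*, arXiv:1812.05542.
- [KT] A. Knutson, T. Tao, *The honeycomb model of $\mathrm{GL}_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture*, J. Amer. Math. Soc. 12 (1999).
- [Mi] R. Mickler, *Hidden structure of Jack Littlewood–Richardson coefficients*, arXiv:2605.10608; *Congruences of shifted Jack Littlewood–Richardson coefficients*, arXiv:2606.17822.
- [Na] Y. Naqvi, *A product formula for certain Littlewood–Richardson coefficients for Jack and Macdonald polynomials*, arXiv:1406.3391.
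- [Rd] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.
- [Ru] G. C. M. Ruitenburg, *Invariant ideals of polynomial algebras with multiplicity free group action*, Compositio Math. 71 (1989).
- [St] R. P. Stanley, *Some combinatorial properties of Jack symmetric functions*, Adv. Math. 77 (1989).
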